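# A Short Proof of the Isoperimetric Inequality for $\ell^2$-Betti Numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyons used random subcomplexes to bound the $k$th $\ell^2$-Betti number of a group by an isoperimetric constant of a contractible complex on which the group acts freely. We deduce this bound from Bessel's inequality and the decomposition of the domain of a finite matrix into kernel and row space. The proof applies to complexes with arbitrary homology, and it corrects a hypothesis in Lyons's version for non-contractible complexes. We also give a short proof of his enumeration formula.

*MSC:* 20F65, 60B05, 05C05. *Key words:* $\ell^2$-Betti number, isoperimetry, CW-complex, determinantal measure, matrix-tree theorem.

## §1. Introduction

Cheeger and Gromov (1986) proved that the $\ell^2$-Betti numbers of an infinite amenable group vanish. Lyons, Pichot, and Vassout (2008) made this quantitative in dimension 1 by bounding $\beta_1(\Gamma)$ by the isoperimetric constant of any Cayley graph of $\Gamma$. An inequality in all dimensions was obtained by Lyons (2009) as the principal application of his theory of random complexes. Namely, if $\Gamma$ acts freely on a contractible, locally finite CW-complex with fundamental domain $D$ and finitely many orbits of $k$-cells, $k\ge1$, then

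$$
\beta_k(\Gamma)\le \inf\left\{\frac{|\mathsf{bnd}_{k-1}(F\bar D)|}{|F|}\;;\ \emptyset\ne F\subset\Gamma \text{ finite}\right\}. \tag{1.1}
$$

Here $\mathsf{bnd}_{k-1}(A)$ is the set of $(k-1)$-cells of $A$ whose coboundary is not supported in $A$. Lyons's proof uses a monotone coupling of two determinantal measures, approximation by measures on finite complexes, an almost sure bound on the homology of a random subcomplex, and the Euler–Poincaré formula.

Our proof uses none of these. The projection onto harmonic chains kills the kernel of the boundary matrix of $A$, and it kills every row of that matrix except those indexed by $\mathsf{bnd}_{k-1}(A)$. This bounds its rank on the chains of $A$, and (1.1) follows by Bessel's inequality. Nothing about von Neumann dimension is needed beyond its definition.

Bounding a von Neumann dimension by an ordinary rank is an idea of Cheeger and Gromov (1986). It was used by Eckmann (1999) for amenable coverings, and an estimate of the same kind for conjugation actions appears in Tucker-Drob (2026). The closest argument to ours is in Section 2 of Lyons, Pichot, and Vassout (2008). They show that the restriction of a harmonic 1-chain to a finite part of a Cayley graph is determined by its values on the boundary edges. We replace that step by a count of rows, which works in every dimension and yields exactly the boundary in (1.1).

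One correction is needed. Inequality (1.1) is Corollary 4.16 of Lyons (2009). His Corollary 4.15 asserts the same bound for $\beta_k(X;\Gamma)$ when contractibility of the complex $X$ is weakened to $\tilde b_{k-1}(X)=0$. That statement is false for every $k$ (Example 2.3). We prove it with the hypothesis $b_k(X)=0$, as a case of an inequality that holds without any hypothesis on homology. What Lyons's argument does give when $\tilde b_{k-1}(X)=0$ is a bound on the difference between his free and wired lower measures. We prove that bound too, for all $X$ (Corollary 3.1).

Lyons also gave a torsion-weighted enumeration of higher-dimensional spanning forests, following Kalai (1983) and Duval, Klivans, and Martin (2009). In §4, which is independent of the rest, we derive it from a chain of four subgroups.

## §2. Infinite CW-Complexes

Let $X$ be a CW-complex with oriented cells, and write $\Xi_kX$ for its set of $k$-cells. The spaces $C_k(X)$, $Z_k(X)$, and $B_k(X)$ of chains, cycles, and boundaries consist of finite sums with complex coefficients. As usual, $H_k(X):=Z_k(X)/B_k(X)$ and $b_k(X):=\dim H_k(X)$. We regard $\Xi_kX$ as an orthonormal basis of $\ell^2(\Xi_kX)$ and write $P_H$ for the orthogonal projection onto a closed subspace $H$.

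Fix $k\ge1$. Throughout this section and the next, a countable group $\Gamma$ acts on $X$, permuting the cells freely, with finitely many orbits of $k$-cells. Orientations are chosen invariantly. A **fundamental domain** $D$ consists of one cell from each orbit, and $D_k$ denotes its set of $k$-cells.

The **coboundary** $\delta\sigma$ of a $(k-1)$-cell $\sigma$ is the row of the boundary matrix $\partial_k$ indexed by $\sigma$. It has finite support, since $D_k$ is finite and the action is free. The spaces of **$\ell^2$-cycles** and **harmonic chains** are

$$
Z_k^{(2)}(X):=\{\delta\sigma\;;\ \sigma\in\Xi_{k-1}X\}^\perp,\qquad
\mathscr H_k(X):=Z_k^{(2)}(X)\cap B_k(X)^\perp .
$$

For a closed $\Gamma$-invariant subspace $H\subseteq\ell^2(\Xi_kX)$, the **von Neumann dimension** is

$$
\dim_\Gamma H:=\sum_{e\in D_k}\|P_He\|^2 .
$$

The **$k$th $\ell^2$-Betti number** is $\beta_k(X;\Gamma):=\dim_\Gamma\mathscr H_k(X)$. For contractible $X$, it is denoted $\beta_k(\Gamma)$. (When $X/\Gamma$ is not compact, this agrees with the definition of Cheeger and Gromov by exhaustion: cocompact subcomplexes containing all the $k$-cells have the same $\ell^2$-cycles as $X$, and their harmonic spaces decrease to $\mathscr H_k(X)$.)

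**Theorem 2.1.** *Let $F\subset\Gamma$ be finite. If $A$ is a subcomplex that contains $FD_k$ and has finitely many $k$-cells, then*

$$
|F|\,\beta_k(X;\Gamma)\le|\mathsf{bnd}_{k-1}(A)|+\dim\operatorname{im}\big(H_k(A)\to H_k(X)\big).
$$

*In particular, if $b_k(X)=0$, then $|F|\,\beta_k(X;\Gamma)\le|\mathsf{bnd}_{k-1}(A)|$.*

For locally finite $X$ we may take $A:=F\bar D$, so the theorem contains (1.1). The proof rests on a lemma in which the group plays no part.

**Lemma 2.2.** *Let $P$ be the orthogonal projection onto a closed subspace of $Z_k^{(2)}(X)$. If $A$ is a subcomplex with finitely many $k$-cells, then*

$$
\sum_{e\in\Xi_kA}\|Pe\|^2\le|\mathsf{bnd}_{k-1}(A)|+\dim PZ_k(A).
$$

*Proof.* The finite-dimensional space $C_k(A)$ is the sum of the kernel $Z_k(A)$ and the row space of the boundary matrix of $A$. A row indexed by $\sigma\notin\mathsf{bnd}_{k-1}(A)$ is the whole of $\delta\sigma$, and $P\delta\sigma=0$. Hence

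$$
n:=\dim PC_k(A)\le|\mathsf{bnd}_{k-1}(A)|+\dim PZ_k(A).
$$

Let $u_1,\dots,u_n$ be an orthonormal basis of $PC_k(A)$. Since $\langle Pe,u_i\rangle=\langle e,u_i\rangle$, Bessel's inequality gives

$$
\sum_{e\in\Xi_kA}\|Pe\|^2=\sum_{i=1}^n\sum_{e\in\Xi_kA}|\langle e,u_i\rangle|^2\le n. \qquad\blacksquare
$$

*Proof of Theorem 2.1.* If $H$ is closed and $\Gamma$-invariant, then $\|P_H\gamma e\|=\|P_He\|$ for all $\gamma\in\Gamma$. Therefore

$$
|F|\dim_\Gamma H=\sum_{e\in FD_k}\|P_He\|^2\le\sum_{e\in\Xi_kA}\|P_He\|^2. \tag{2.1}
$$

Take $H:=\mathscr H_k(X)$ and apply Lemma 2.2. Since $P_H$ kills $B_k(X)$, the space $P_HZ_k(A)$ is a quotient of $Z_k(A)/\big(Z_k(A)\cap B_k(X)\big)$, which is the image of $H_k(A)$ in $H_k(X)$. $\blacksquare$

The homological term in Theorem 2.1 cannot be omitted, even when $\tilde b_{k-1}(X)=0$.

**Example 2.3.** Give $\mathbb R$ the cell structure whose vertices are the integers, and attach a $k$-cell at each integer by a constant map. The resulting complex $X$ is a line carrying a row of $k$-spheres. It is locally finite, $\mathbb Z$ acts on it freely and cocompactly, and $\tilde b_{k-1}(X)=0$. The spheres form an orthonormal basis of $\mathscr H_k(X)$, so $\beta_k(X;\mathbb Z)=1$.

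Let $D$ consist of the vertex $0$, the edge $(0,1)$, and the cell attached at $0$. For $F:=\{0,\dots,n-1\}$, the set $\mathsf{bnd}_{k-1}(F\bar D)$ is $\{0,n\}$ when $k=1$ and is empty when $k>1$. Thus the infimum in (1.1) is $0$, contrary to Corollary 4.15 of Lyons (2009) as stated. For $k>1$, equality holds here in Theorem 2.1.

## §3. Determinantal Measures

We now translate Lemma 2.2 into the language of random complexes. For each closed subspace $H\subseteq\ell^2(\Xi_kX)$, there is a unique law $\mathbf P^H$ of a random set $\mathfrak F$ of $k$-cells such that

$$
\mathbf P^H[E\subseteq\mathfrak F]=\det\big[\langle P_He,e'\rangle\big]_{e,e'\in E}
$$

for all finite $E$; see Lyons (2003). We need only the case $|E|=1$. As Lyons (2009) observed, it shows that $\mathbf E^H|\mathfrak F\cap D|=\dim_\Gamma H$ when $H$ is $\Gamma$-invariant.

The **wired lower**, **free lower**, and **free upper** measures $\mathbf P_k^{\rm W}$, $\mathbf P_k^{\rm F}$, and $\mathbf P^k_{\rm F}$ correspond, respectively, to the subspaces

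$$
Z_k^{(2)}(X)^\perp\ \subseteq\ Z_k(X)^\perp\ \subseteq\ B_k(X)^\perp .
$$

The orthogonal complement of the first in the third is $\mathscr H_k(X)$. This gives Lyons's identity

$$
\mathbf E^k_{\rm F}|\mathfrak F\cap D|-\mathbf E_k^{\rm W}|\mathfrak F\cap D|=\beta_k(X;\Gamma).
$$

The two lower measures satisfy the isoperimetric bound whatever the homology of $X$ may be.

**Corollary 3.1.** *For all $F$ and $A$ as in Theorem 2.1,*

$$
|F|\,\Big(\mathbf E_k^{\rm F}|\mathfrak F\cap D|-\mathbf E_k^{\rm W}|\mathfrak F\cap D|\Big)\le|\mathsf{bnd}_{k-1}(A)| .
$$

*Proof.* The difference of expectations is $\dim_\Gamma H$ for $H:=Z_k^{(2)}(X)\cap Z_k(X)^\perp$. Since $P_HZ_k(A)=0$, the result follows from (2.1) and Lemma 2.2. $\blacksquare$

When $k=1$ and $X$ is a connected graph, the two lower measures are the free and wired uniform spanning forests.

**Remark 3.2.** The proof of Corollary 4.15 in Lyons (2009) applies the Euler–Poincaré formula to a random subcomplex without the term for its $k$th Betti number. That term vanishes for the lower measures, but need not vanish for the upper ones. In Example 2.3, every sphere is present $\mathbf P^k_{\rm F}$-almost surely. Applied to the two lower measures, his argument gives Corollary 3.1 under the additional hypothesis $\tilde b_{k-1}(X)=0$.

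## §4. Enumeration

Now let $X$ be a finite CW-complex of dimension $d\ge1$. Coefficients are integers, and all groups in degree $-1$ are zero. Write $t_j(Y)$ for the order of the torsion subgroup of $H_j(Y)$.

A **base** is a set $T$ of $d$-cells that indexes a basis of the rational column space of $\partial_d$. A **cobase** is a set $S$ of $(d-1)$-cells that indexes a basis of its rational row space. Let $X_T$ be the $(d-1)$-skeleton together with $T$. Let $X_{S^c}$ be the $(d-1)$-skeleton with the cells of $S$ removed. Put

$$
L:=Z_{d-1}(X)\cap B_{d-1}(X;\mathbb Q),\qquad
t'(S):=\big[Z_{d-1}(X):L+Z_{d-1}(X_{S^c})\big].
$$

The following formula for the minors $\partial_{S,T}$ of $\partial_d$ is Lemma 6.1 of Lyons (2009). It was proved there from the exact homology sequence of a pair, as was the related factorization in Section 3 of Duval, Klivans, and Martin (2015). We keep Kalai's idea of reading a determinant as an index, and Lyons's use of the lattice $L$, but compute the index directly.

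**Proposition 4.1.** *For every base $T$ and cobase $S$,*

$$
|\det\partial_{S,T}|=t_{d-1}(X_T)\,w(S),\qquad\text{where}\quad w(S):=t'(S)\,\frac{t_{d-2}(X_{S^c})}{t_{d-2}(X)} .
$$

*Proof.* Abbreviate $C:=C_{d-1}(X)$, $Z:=Z_{d-1}(X)$, $M:=B_{d-1}(X_T)$, and $R:=C_{d-1}(X_{S^c})$. Every row of $\partial_d$ is a rational combination of the rows in $S$, so a vector in the column space that vanishes on $S$ is zero. Hence $L\cap R=0$, and the square matrix $\partial_{S,T}$ is nonsingular. Since $C/R=\mathbb Z^S$, we have $|\det\partial_{S,T}|=[C:M+R]$. This is the product of the three indices in the chain

$$
M+R\ \subseteq\ L+R\ \subseteq\ Z+R\ \subseteq\ C .
$$

The first index equals $[L:M]$ because $L\cap R=0$. As $T$ is a base, $L/M$ is the torsion subgroup of $Z/M=H_{d-1}(X_T)$. So this index is $t_{d-1}(X_T)$.

The second index is $[Z:Z\cap(L+R)]=[Z:L+(Z\cap R)]=t'(S)$.

For the third, $\partial_{d-1}$ identifies the finite group $C/(Z+R)$ with $\partial C/\partial R$. This is the kernel of the surjection

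$$
H_{d-2}(X_{S^c})=Z_{d-2}(X)/\partial R\ \longrightarrow\ Z_{d-2}(X)/\partial C=H_{d-2}(X).
$$

Passing to the quotient by a finite subgroup divides the order of the torsion subgroup by the order of that subgroup. So the third index is $t_{d-2}(X_{S^c})/t_{d-2}(X)$. $\blacksquare$

This yields Corollary 6.2 of Lyons (2009), with the indexing corrected in his erratum. Write $\partial_S$ for the submatrix of $\partial_d$ formed by the rows in $S$.

**Corollary 4.2.** *Let $h:=\sum_T t_{d-1}(X_T)^2$, summed over all bases. For every cobase $S$,*

$$
\det\partial_S\partial_S^*=h\,w(S)^2 .
$$

*The product of the nonzero eigenvalues of $\partial_d\partial_d^*$ is $h\sum_S w(S)^2$, summed over all cobases.*

*Proof.* Let $r$ be the rank of $\partial_d$. An $r\times r$ minor of $\partial_d$ vanishes unless its rows form a cobase and its columns form a base. The first assertion is therefore the Cauchy–Binet formula combined with Proposition 4.1. The second follows because the product of the nonzero eigenvalues is the sum of the principal $r\times r$ minors of $\partial_d\partial_d^*$. $\blacksquare$

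In particular, the probability $(\det\partial_{S,T})^2/\det\partial_S\partial_S^*$ that the lower measure assigns to a base $T$ equals $t_{d-1}(X_T)^2/h$. This is Proposition 3.1 of Lyons (2009).
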